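\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\F{\mathbb F}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\rdeg{\operatorname{rdeg}}
\def\ord{\operatorname{ord}}
\def\Sym{\operatorname{Sym}}
\def\Fil{\operatorname{Fil}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{assum}[Th]{Assumption}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}

\def\proof{{\noindent{\it Proof.\ \ }}}
\def\done{\par\noindent$\bigcirc$\par\medskip}

\begin{document}

\title{Bohr-Sommerfeld tori and Poincar\'e series of arbitrary index on arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a cocompact arithmetic subgroup of $SU(n,1)$ without torsion. The Bohr-Sommerfeld orbits of the standard torus action on the ball are indexed by $\alpha\in\N^n$, and their quantum states are the Poincar\'e series $\Theta_k(z^\alpha)$.

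We prove that there are constants $c,C>0$ such that, for all large $k$ and for {\it every} $\alpha$, the series $\Theta_k(z^{\alpha+\beta})$ with $|\beta|\le ck$ are linearly independent, and those with $|\beta|\le Ck$ span the cusp forms of weight $k$. Both ranges have the optimal order. In particular none of these infinitely many series vanishes. The spanning statement holds in every weight $k>2n$: it says that a derivative of a non-zero cusp form, however high, vanishes at the origin to order at most $Ck$. The proofs use reduction modulo an ordinary prime of size comparable to $k$.
\end{abstract}

\section{Introduction}

\subsection{General definitions}

Let $B^n$ be the unit ball in $\C^n$, $n\ge1$. The action of $SU(n,1)$ on $B^n$ and the {\bf automorphy factor} $j$ are defined by the equality of column vectors
$$
\g\,(z,1)=j(\g,z)\,(\g z,1).
$$
Throughout, $\G\subset SU(n,1)$ is a torsion-free cocompact lattice and $M=\G\backslash B^n$. A {\bf cusp form of weight $k$} is a holomorphic function on $B^n$ with $f(\g z)=j(\g,z)^kf(z)$ for $\g\in\G$. These forms make up a space $S_k$, whose dimension grows like $k^n$, with the inner product
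$$
(f,g)=\int_M f\bar g\,(1-|z|^2)^{k-n-1}dV,
$$
where $dV$ is the Lebesgue measure. For $k>2n$ and a polynomial $P$ the {\bf Poincar\'e series}
$$
\Theta_k(P)(z)=\sum_{\g\in\G}P(\g z)\,j(\g,z)^{-k}
$$
converges and belongs to $S_k$. The series $\Theta_k(z^\alpha)$, where the {\bf index} $\alpha$ runs over $\N^n$, $\N=\{0,1,\dots\}$, span $S_k$. Being infinite in number, they satisfy many relations. The classical problem is to decide which of them are non-zero, which families are independent, and which families span.

We write $P(\partial)$ for $P(\partial/\partial z_1,\dots,\partial/\partial z_n)$ and $\ord_0$ for the order of vanishing at the origin. The {\bf reduced degree} $\rdeg P$ of a non-zero polynomial is the degree of the product of its distinct irreducible factors. Thus $\rdeg z^\alpha\le n$ for all $\alpha$.

\subsection{Poincar\'e series on the ball and quantization}

The lines $\C\,(z,1)$ form an ample line bundle $L$ on $M$, whose $(n+1)$-st power is the canonical bundle. The map $f\mapsto f(z)(z,1)^{\otimes k}$ identifies $S_k$ with $H^0(M,L^k)$. Give $L$ the metric $|(z,1)|^2=1-|z|^2$. On the torus $z_j=\rho_je^{i\phi_j}$ the Chern connection of $L^k$ is
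$$
d-\frac{ik}{1-|\rho|^2}\sum_j\rho_j^2\,d\phi_j .
$$
Its holonomy is trivial, i.e. the {\bf Bohr-Sommerfeld condition} holds, exactly on the tori
$$
\Lambda_\alpha=\Big\{|z_j|^2=\frac{\alpha_j}{k+|\alpha|},\ j=1,\dots,n\Big\},\qquad\alpha\in\N^n,
$$
and the flat section on $\Lambda_\alpha$ is $e^{i\alpha\cdot\phi}$. Integrating the coherent states $(1-z\cdot\bar w)^{-k}$, $w\in\Lambda_\alpha$, against this section gives a non-zero multiple of $z^\alpha$. Hence $\Theta_k(z^\alpha)$ is, up to a constant, the state which Borthwick, Paul and Uribe \cite{BPU} attach to the image of $\Lambda_\alpha$ in $M$.

Quantization suggests that a family of neighbouring tori gives independent states as long as it fills a small volume compared with that of $M$, and gives all states once it fills a large volume. But for $|\alpha|/k\to\infty$ a single torus approaches the boundary of the ball and winds around $M$ more and more often, so that semi-classical expansions no longer apply.

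\subsection{Comments on the results of the present paper}

For $n=1$ and a block of indices starting at $0$ the problem was settled by Petersson \cite{P}; it amounts to the Riemann-Roch theorem. The method of \cite{BPU} was applied by Foth \cite{F} to tori around closed geodesics in complex dimension 2. It was extended by Ioos \cite{I} and by Ioos, Lu, Ma and Marinescu \cite{ILMM}. It proves non-vanishing for a fixed submanifold as $k\to\infty$. The integral criteria of Mui\'c \cite{Mu} and \v Zunar \cite{Z} also need the weight or the level to be large in terms of the index. For the classical series at a cusp, non-vanishing for all indices is a conjecture which contains that of Lehmer, see \cite{ADE}. The closest result for unbounded index is due to O'Sullivan and Risager \cite{OR}. They use periodicity modulo a prime to prove that the Taylor coefficients of the discriminant form at several CM points, and hence the corresponding Poincar\'e series of weight 12, have no non-trivial zeros.

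We show that on arithmetic quotients the prediction of 1.2 is correct for every index and in every dimension.

\begin{assum}\label{arith}
The lattice $\G$ is arithmetic.
\end{assum}

It need not be a congruence subgroup. The assumption is preserved by conjugation in $SU(n,1)$, so the origin may represent any point of $M$, special or not.

\begin{Th}\label{A}
There is $c=c(\G)>0$ with the following property. Let $k>2n$, let $P\ne0$ be a homogeneous polynomial and $Q\ne0$ any polynomial. If
$$
\rdeg P+\deg Q+1\le ck,
$$
then $\Theta_k(PQ)$ is not identically zero.
\end{Th}

\begin{Th}\label{B}
For every $r\in\N$ there is $C_r=C_r(\G)$ such that
$$
\ord_0\big(P(\partial)f\big)\le C_rk
$$
for all $k\ge1$, all non-zero $f\in S_k$ and all homogeneous $P\ne0$ with $\rdeg P\le r$. For each such $P$ and $k>2n$ the series $\Theta_k(PQ)$, $\deg Q\le C_rk$, span $S_k$.
\end{Th}

The degree of $P$ plays no role in either theorem. Taking $P=z^\alpha$ we obtain:

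\begin{cor}\label{window}
Let $k>2n$ and $\alpha\in\N^n$. The series $\Theta_k(z^{\alpha+\beta})$, $\beta\in\N^n$, $|\beta|\le J$, are linearly independent if $J\le ck-n-1$, and they span $S_k$ if $J\ge C_nk$.
\end{cor}

By a count of dimensions, only the constants can be improved here. In dimension 1 we get the optimal constant for independence as well.

\begin{Th}\label{C}
Let $n=1$, let $g$ be the genus of $M$ and $d=\dim S_k$. For all sufficiently large $k$, any family of at most $d-g-5\sqrt d$ series $\Theta_k(z^m)$ with consecutive indices is linearly independent.
\end{Th}

Theorem \ref{B} implies that the Taylor series of every non-zero cusp form has bounded gaps, so a positive proportion of its coefficients are non-zero. The analogue for Fourier expansions at a cusp is false, because forms with complex multiplication are lacunary \cite{Se}. In Corollary \ref{hyp} we apply Theorem \ref{A} to the relative Poincar\'e series of \cite{F}.

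The proofs have three steps: 1) we specialize the origin to a number field and find many primes $p$ at which it is ordinary; 2) in the canonical coordinates at such a prime, taking a Taylor coefficient becomes evaluation of a polynomial on $\Z_p^n$; 3) we choose $p$ proportional to $k$, smaller than $k$ for independence and larger than $k$ for spanning. The last case needs a zero estimate in characteristic $p$, which is proved in the Appendix. Step 1 adapts the argument in Ogus \cite[\S2]{O} (compare \cite{Fi}), and we do not claim it as new. The description of differential operators in canonical coordinates is due to Katz \cite{Katz} and Deligne \cite{D}. For the resulting congruences between Taylor coefficients at CM points see \cite{DG} and \cite{EFMV}.

Our constants depend on the position of the origin in $M$. We do not treat non-arithmetic lattices, nor the series of \cite{F} for one fixed geodesic and all indices.

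\section{Preliminaries}

\subsection{Poincar\'e series and Taylor coefficients}

Put $(k)_m=k(k+1)\cdots(k+m-1)$. The monomials are orthogonal on $B^n$ for the measure $(1-|z|^2)^{k-n-1}dV$, and $z^\alpha$ has square norm $\kappa\,\alpha!/(k)_{|\alpha|}$ with $\kappa=\kappa(n,k)>0$. For $f\in S_k$ the function $|f|(1-|z|^2)^{k/2}$ is bounded, so for $k>2n$ we may unfold the inner product. If $P$ is homogeneous of degree $m$ this gives
\begin{equation}\label{dual}
(f,\Theta_k(P))=\frac{\kappa}{(k)_m}\,\bar P(\partial)f(0),
\end{equation}
where $\bar P$ has the conjugate coefficients. Therefore the second assertion of Theorem \ref{B} follows from the first.

If $Q=\sum Q_j$ is the decomposition into homogeneous parts, then $(f,\Theta_k(PQ))=\kappa\,(\bar PQ')(\partial)f(0)$, where $Q'=\sum\bar Q_j/(k)_{m+j}$ has the same degree as $Q$. So for Theorems \ref{A} and \ref{C} it is enough to show, for all $P,Q$ in the respective range, that
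\begin{equation}\label{goal}
(PQ)(\partial)f(0)\ne0\quad\hbox{for some } f\in S_k .
\end{equation}

\subsection{The flat bundle and arithmetic of the quotient}

Let $V=\G\backslash(B^n\times\C^{n+1})$, with its flat connection $\nabla$. The manifold $M$ is projective, so $V$, $\nabla$ and the subbundle $L\subset V$ are algebraic. The connection induces an isomorphism
\begin{equation}\label{KS}
TM\otimes L\to V/L .
\end{equation}
Let $x\in M$ be the image of the origin. Denote the standard basis of $V_x=\C^{n+1}$ by $e_1,\dots,e_n,e_0$, so that $(z,1)=e_0+\sum z_ie_i$.

By the classification of groups of type $A$ \cite{PR}, Assumption \ref{arith} provides a CM field $E$ with maximal real subfield $E^+$, a central simple $E$-algebra $\mathcal D$ of dimension $(n+1)^2$ with an involution of the second kind, and an embedding $\tau_0:E\to\C$. The special unitary group $\mathbf G$ of $\mathcal D$ is our $SU(n,1)$ inside $\mathcal D\otimes_{\tau_0}\C=M_{n+1}(\C)$, and it is compact at the other real places of $E^+$. The group $\G$ is commensurable with $\mathbf G(E^+)\cap\mathcal O$, where $\mathcal O$ is a maximal order of $\mathcal D$. Let $\G_1$ be the intersection of these two groups and $M_1=\G_1\backslash B^n$.

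We recall Shimura's family of abelian varieties over $M_1$ \cite{Sh}. The left action of $\G_1$ on $\mathcal O$ is a local system, and $\mathcal O\otimes\C$ is the sum of the matrix algebras $\mathcal D\otimes_\tau\C$, $\tau:E\to\C$. In the summand $\tau_0$, give type $(1,0)$ to the matrices with columns in $L_z$, and type $(0,1)$ to those with columns in $L_z^\perp$. From every other pair $\{\tau,\bar\tau\}$ choose one summand and give it type $(1,0)$. Complex conjugation determines the remaining types.

The imaginary parts of the invariant Hermitian forms, with suitable signs, give a real polarization invariant under the full unitary group of $\mathcal D$. This group is defined over $\Q$ by restriction of scalars and contains the complex structures, so a nearby rational invariant alternating form is a polarization too. We obtain an abelian scheme $\mathcal A\to M_1$, on which $\mathcal O$ acts through right multiplication. Its first de Rham cohomology $\mathcal H=\bigoplus_\tau\mathcal H_\tau$ has the following properties.

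\smallskip
\noindent (i) $\mathcal H_{\tau_0}\cong V^{\oplus(n+1)}$ as a flat bundle, $\Fil^1\mathcal H_{\tau_0}=L^{\oplus(n+1)}$, and $\mathcal O$ acts by constant matrices which span the full matrix algebra.

\noindent (ii) Each pair $\{\tau,\bar\tau\}\ne\{\tau_0,\bar\tau_0\}$ has a member with $\Fil^1\mathcal H_\tau=\mathcal H_\tau$.

\subsection{Specialization}

There is a finitely generated ring $R\subset\C$ over which all these objects have models with the same properties. This includes the smooth projective scheme $M$ with geometrically connected fibres, the \'etale covering $M_1\to M$, the point $x$ and a lift of it to $M_1$, the basis $e_i$, the isomorphism (\ref{KS}), and $\mathcal A$ with (i), (ii). We may assume that $R$ contains all $\tau(\mathcal O_E)$ and the inverse of the discriminant of $E$. By Serre's vanishing theorem, and generic freeness for finitely many small $k$, we may also assume:

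\smallskip
\noindent (iii) For all $k\ge1$ the module $S_k(R)=H^0(M_R,L^k)$ is projective and commutes with base change.

\noindent (iv) There is $k_1$ such that for $k\ge k_1$ the bundle $L^k$ is very ample, $V\otimes L^k$ is generated by sections, and $S_k(R)$ maps onto the jets of order 1 at $x$.

\smallskip
Multiplying sections, we see from (iv) that $S_k(R)$ maps onto the jets of order $N$ at $x$ whenever $k\ge k_1N$, $N\ge1$.

Taylor series make sense over any $R\otimes\Q$-algebra. Indeed, on the completion at $x$ the vectors $e_i$ extend uniquely to horizontal sections, and $L$ has a unique generator $e_0+\sum z_ie_i$. By (\ref{KS}) the $z_i$ are formal coordinates. The {\it Taylor series} $f$ of a section $s$ of $L^k$ is defined by
\begin{equation}\label{taylor}
s=f(z)\,\big(e_0+\textstyle\sum z_ie_i\big)^{\otimes k}.
\end{equation}
This construction commutes with base change, and over $\C$ it gives the usual expansion at the origin.

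\begin{lem}\label{spec}
Let $R\to\Omega$ be a homomorphism to an algebraically closed field of characteristic 0. Fix $k$ and $J$. Let $P=\prod P_i^{m_i}$, where the exponents $m_i\ge1$ are fixed and the $P_i$ range over the non-zero homogeneous polynomials of fixed degrees. If one of the following problems has a solution over $\C$, then it has a solution over $\Omega$:

1) find $P_i$ and $Q\ne0$, $\deg Q\le J$, with $(PQ)(\partial)f(0)=0$ for all $f\in S_k$;

2) find $P_i$ and a non-zero $f\in S_k$ with $\ord_0(P(\partial)f)>J$.
\end{lem}
\proof
Up to scalars, the solutions are the points of a closed subscheme of a product of projective bundles over $R\otimes\Q$. Its image in ${\rm Spec}\,(R\otimes\Q)$ is closed. A complex solution lies over the generic point, so the image is everything.
\done

\section{Construction of $p$-adic coordinates associated to the origin}

Choose a homomorphism from $R$ to a number field $K$. If $p$ is large and splits completely in $K$, an embedding $K\to\Q_p$ gives a homomorphism $R\to\Z_p$. The maps $\tau:\mathcal O_E\to R\to\Z_p$ then give all embeddings of $E$ into $\Q_p$.

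Let $A$ be the fibre of $\mathcal A$ at the lift of $x$, and $\pi$ the Frobenius endomorphism of $A_{\F_p}$. It acts on $H=H^1_{dR}(A/\Z_p)=\bigoplus H_\tau$ through the comparison with crystalline cohomology, and it commutes with $\mathcal O$. By (i) it induces an endomorphism of $V_x\otimes\Z_p$. The valuations of its eigenvalues are called slopes. One has $pH\subset\pi H$, and the kernel of $\pi$ on $H/pH$ is $\Fil^1$ \cite{Maz}. So the $n+1$ slopes on $V_x$ lie in $[0,1]$ and have sum 1. We call $p$ {\it ordinary} if they are $0,\dots,0,1$.

\begin{prop}\label{primes}
The field $K$ can be chosen so that every large prime which splits completely in $K$ is ordinary. Hence there is $t_0\ge2$ such that every interval $(t,2t]$, $t\ge t_0$, contains an ordinary prime.
\end{prop}
\proof
Put $N=(n+1)^2$. Fix a prime $\ell>N^2$ and enlarge $K$ so that the $\ell$-torsion points of $A_K$ are rational.

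The elements of $E[\pi]$ have rational traces on $H$. Therefore there is a monic $\chi\in E[t]$ of degree $N$ such that $\tau\chi$ is the characteristic polynomial of $\pi$ on $H_\tau$ for every $\tau$. Its roots are algebraic integers, of absolute value $\sqrt p$ in every complex embedding. In particular the roots of $\bar\chi$ are the numbers $p/\lambda$, where $\chi(\lambda)=0$. Let $\mu\in\mathcal O_E$ be the sum of the roots of $\chi$.

Suppose that $p$ is not ordinary. Then all slopes on $H_{\tau_0}$ are less than 1, so all slopes on $H_{\bar\tau_0}$ are positive, and $p$ divides $\bar\tau_0(\mu)$. By (ii) every other pair contains a $\tau$ for which $p$ divides $\tau(\mu)$. Thus $\mu\bar\mu/p$ is an algebraic integer. Its conjugates lie in $[0,N^2]$.

Since $(\pi-1)/\ell$ is an endomorphism, the roots of $\chi$ and of $\bar\chi$ are congruent to 1 modulo $\ell$. Hence $\mu\equiv\bar\mu\equiv N$ and $p\equiv1$ modulo $\ell$. So $(N^2-\mu\bar\mu/p)/\ell$ is an algebraic integer with all conjugates in $[0,1)$, and it must be zero. Then $|\mu|=N\sqrt p$, which forces all roots of $\chi$ to equal $\mu/N$. All slopes on $V_x$ are now equal to the valuation of $\tau_0(\mu/N)\in\Q_p$, which is an integer. This is impossible, as there are $n+1\ge2$ of them and their sum is 1.

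The last assertion follows from the prime ideal theorem for the Galois closure of $K$.
\done

Fix an ordinary prime $p>2$. Let $W$ be the ring of Witt vectors of $\bar\F_p$, let $\Omega$ be an algebraic closure of $W[1/p]$, and let $\mathfrak o$ be the valuation ring of $\Omega$. From now on, in the $p$-adic arguments, a bar denotes reduction from $\mathfrak o$ to $\bar\F_p$.

\begin{prop}\label{coord}
On the completion of $M_W$ along $x$ there are coordinates $T_1,\dots,T_n$ vanishing at $x$, and a basis $b,a_1,\dots,a_n$ of $V$ with $b$ generating $L$, such that
\begin{equation}\label{basis}
\nabla a_i=0,\qquad\nabla b=\sum_i\frac{dT_i}{1+T_i}\otimes a_i .
\end{equation}
After a change of the variables $z$ by a matrix in $GL_n(W)$, there is $y\in W^n$ such that the Taylor series of any section $s=\varphi(T)\,b^{\otimes k}$ is
\begin{equation}\label{change}
f(z)=(1+y\cdot z)^{-k}\varphi(T),\qquad 1+T_i=\exp\frac{z_i}{1+y\cdot z}.
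\end{equation}
\end{prop}
\proof
We use the following theorem of Deligne \cite[1.3.2, 1.4.2]{D}. Let $p>2$, and consider a Hodge $F$-crystal of level $\le1$ over $W[[t_1,\dots,t_n]]$ whose Newton and Hodge polygons agree at the closed point. Then it has a basis $a_i,b_j$, where the $b_j$ form a basis of $\Fil^1$, such that $\nabla a_i=0$ and $\nabla b_j=\sum_id\log q_{ij}\otimes a_i$ for some units $q_{ij}$ of $W[[t]]$.

The completions of $M_W$ and $(M_1)_W$ coincide. By (i), an idempotent of $\mathcal O\otimes\Z_p$ cuts out $V$ in $\mathcal H$. It commutes with Frobenius, so $(V,L)$ is a Hodge $F$-crystal, and the theorem applies because $p$ is ordinary. We get $b$, $a_i$ and units $q_i$. Put $T_i=q_i/q_i(x)-1$. Then (\ref{basis}) holds, and the $T_i$ are coordinates by (\ref{KS}).

Multiply the basis by a unit of $W$ so that $b(x)=e_0$. The section $b-\sum\log(1+T_i)\,a_i$ is horizontal, hence equal to $e_0$. After a linear change of $e_1,\dots,e_n$ we have $e_i=a_i+y_ie_0$ with $y_i\in W$. Therefore
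$$
e_0+\sum z_ie_i=(1+y\cdot z)\,e_0+\sum z_ia_i .
$$
This is a section of $L$, so it equals $(1+y\cdot z)\,b$, and $\log(1+T_i)=z_i/(1+y\cdot z)$. Comparing with (\ref{taylor}) we get (\ref{change}).
\done

The two problems of Lemma \ref{spec} are invariant under linear changes of $z$, so we work with (\ref{change}).

Let $G=\sum G_m\in\mathfrak o[\xi_1,\dots,\xi_n]$, with $G_m$ homogeneous of degree $m$. Define a polynomial $G^*$ and its coefficients $c_\beta\in\mathfrak o$ by
$$
G^*=\sum_m(1-y\cdot\partial_\xi)^{k+m-1}G_m=\sum_\beta c_\beta\,\xi^{\underline\beta},\qquad
\xi^{\underline\beta}=\prod_i\xi_i(\xi_i-1)\cdots(\xi_i-\beta_i+1).
$$
For a power series $\varphi(T)$ put $\lambda_G(\varphi)=G(\partial)f(0)$, where $f$ is given by (\ref{change}).

\begin{prop}\label{symbol}
For $\xi,\beta\in\N^n$ we have
$$
\lambda_G\big((1+T)^\xi\big)=G^*(\xi),\qquad\lambda_G(T^\beta)=\beta!\,c_\beta .
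$$
\end{prop}
\proof
For $\varphi=(1+T)^\xi$ we have $f=\sum_j(\xi\cdot z)^j(1+y\cdot z)^{-k-j}/j!$. Its part of degree $m$ is
$$
\sum_{i+j=m}(-1)^i\binom{k+m-1}{i}(y\cdot z)^i\,\frac{(\xi\cdot z)^j}{j!}.
$$
The operator $G_m(\partial)$ takes $(y\cdot z)^i(\xi\cdot z)^j/j!$ to the number $((y\cdot\partial_\xi)^iG_m)(\xi)$. This gives the first formula. The second follows from it and from $(1+T)^\xi=\sum_\beta\xi^{\underline\beta}\,T^\beta/\beta!$.
\done

\section{Bohr-Sommerfeld tori of arbitrary index}

We begin with independence. For $\beta\in\N^n$ put $\nu(\beta)=\sum_i\lfloor\beta_i/p\rfloor$. Then $p^{\nu(\beta)}$ divides $\beta!$.

\begin{lem}\label{unit}
Let $G=PQ$, where $P,Q\in\mathfrak o[\xi]$ have non-zero reductions and $P$ is homogeneous. Let $\bar Q_j$ be the part of $\bar Q$ of highest degree $j$. Suppose that $\bar P(\eta)\bar Q_j(\eta)\ne0$ for some $\eta\in\F_p^n$, and let $u$ be an integer with $j<(u-1)(p-1)$. Then $c_\beta$ is a unit for some $\beta$ with $\nu(\beta)<u$.
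\end{lem}
\proof
Let $m=\deg P$. In characteristic $p$ we have $(\bar y\cdot\partial_\xi)^p=0$. So the homogeneous parts of $\bar G^*$ have degrees between $m-p+1$ and $m+j$, and the highest one is $\bar P\bar Q_j$. Hence the polynomial $h(t)=\bar G^*(t\eta)$ is not zero, and it has at most $p-1+j$ non-zero roots, counted with multiplicity.

Modulo $p$ the polynomial $\xi^{\underline\beta}$ is divisible by $\prod_i(\xi_i^p-\xi_i)^{\lfloor\beta_i/p\rfloor}$, and $(t\eta_i)^p-t\eta_i=\eta_i(t^p-t)$. If $\bar c_\beta=0$ whenever $\nu(\beta)<u$, then $(t^p-t)^u$ divides $h$. This gives $u(p-1)\le p-1+j$, contrary to the hypothesis.
\done

\noindent{\it Proof of Theorem \ref{A}.}\ \
Take $c=1/(2(n+1)k_1t_0)$. The hypothesis implies $ck\ge1$, so by Proposition \ref{primes} there is an ordinary prime with
$$
\frac{k}{2(n+1)k_1}<p\le\frac{k}{(n+1)k_1}.
$$
Write $P=\prod P_i^{m_i}$ with $\sum\deg P_i=\rdeg P$. Since $ck<p$, we have
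\begin{equation}\label{small}
\sum\deg P_i+\deg Q\le p-2 .
\end{equation}
By Lemma \ref{spec} it is enough to prove (\ref{goal}) over $\Omega$ for all $P_i,Q$ satisfying (\ref{small}). Scale them so that they have coefficients in $\mathfrak o$ and non-zero reductions.

The non-zero polynomial $\bar Q_j\prod\bar P_i$ has degree less than $p$, so it does not vanish on all of $\F_p^n$. Lemma \ref{unit} with $u=2$ gives an index $\beta$ such that $c_\beta$ is a unit and $\nu(\beta)\le1$. Then $|\beta|<(n+1)p$, and $p^2$ does not divide $\beta!$. On the other hand, $|\delta|\ge(n+1)p$ implies $\nu(\delta)\ge2$, so $p^2$ divides $\delta!$.

As $k\ge k_1(n+1)p$, there is a section $\varphi\,b^{\otimes k}\in S_k(W)$ with $\varphi\equiv T^\beta$ modulo $(T)^{(n+1)p}$. By Proposition \ref{symbol},
$$
\lambda_{PQ}(\varphi)\equiv\beta!\,c_\beta\not\equiv0\pmod{p^2\mathfrak o}.
$$
\done

\noindent{\it Proof of Theorem \ref{C}.}\ \
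Here $\deg L=g-1$ and $d=(k-1)(g-1)$. For large $k$ choose an ordinary prime in $(\sqrt d,2\sqrt d]$ and put $u=\lfloor(d-g)/p\rfloor$. The bundle $L^k(-up\,x)$ has degree at least $2g-1$, so its first cohomology vanishes on both fibres of $M_W$. Hence $S_k(W)$ maps onto $W[[T]]/(T^{up})$.

Let $P=\xi^m$ and $\deg Q<(u-1)(p-1)$. Specialize and scale $Q$ as before. Lemma \ref{unit} applies with $\eta=1$ and gives $\beta<up$ such that $c_\beta$ is a unit. Choose a section with $\varphi\equiv T^\beta$ modulo $T^{up}$. For $\delta\ge up$ the valuation of $\delta!$ is greater than that of $\beta!$, so $\lambda_{PQ}(\varphi)\ne0$. Thus any $(u-1)(p-1)$ consecutive series are independent, and
$$
(u-1)(p-1)\ge d-g-\frac dp-2p\ge d-g-5\sqrt d .
$$
\done

We turn to spanning. Put $\theta_i=(1+T_i)\,\partial/\partial T_i$. The next lemma replaces a differential operator of arbitrary order by one of bounded order.

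\begin{lem}\label{drop}
Let $P=\prod P_i^{m_i}$, $m_i\ge1$, where the $P_i\in\mathfrak o[\xi]$ are homogeneous with non-zero reductions, and let $P_0=\prod P_i$ have degree at most $r$. Let $\varphi\in\mathfrak o[[T]]$ satisfy $\lambda_{PQ}(\varphi)=0$ for all $Q$ of degree at most $(r+n)p$. Then
$$
\bar P_0(\theta)\,\bar\varphi\in(T_1^p,\dots,T_n^p).
$$
\end{lem}
\proof
Denote this ideal by $I$. It is preserved by the $\theta_i$. Write
$$
\bar\varphi\equiv\sum_{\xi\in\{0,\dots,p-1\}^n}u_\xi\,(1+T)^\xi\pmod I .
$$
By Proposition \ref{symbol} the reduction of $\lambda_G(\varphi)$ depends only on $\bar\varphi$ modulo $I$, and it equals $\sum u_\xi\bar G^*(\xi)$.

Let $U=\prod P_i^{\lceil m_i/p\rceil}$, and let $Q$ have degree less than $p$ in each variable. Then $G=U^pQ$ is $P$ times a polynomial of degree at most $(r+n)p$, so $\lambda_G(\varphi)=0$. The polynomial $\bar U^p$ has zero derivatives and is homogeneous of degree divisible by $p$, and $(1-\bar y\cdot\partial_\xi)^p=1$. Hence $\bar G^*=\bar U^p\bar Q^*$.

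The map $\bar Q\mapsto\bar Q^*$ preserves the space of polynomials of degree less than $p$ in each variable, and it is unipotent there. So $\bar Q^*$ can be given arbitrary values on $\F_p^n$. It follows that $u_\xi\bar U(\xi)=0$ for every $\xi$. Since $\bar U$ and $\bar P_0$ have the same zeros,
$$
\bar P_0(\theta)\bar\varphi\equiv\sum u_\xi\bar P_0(\xi)(1+T)^\xi=0\pmod I .
$$
\done

The derivations $\theta_i$ are defined only near $x$. However, $\bar P_0(\theta)\bar\varphi$ is a component of a global section whose degree does not depend on $p$.

\begin{lem}\label{global}
Let $\bar s=\bar\varphi\,b^{\otimes k}$ be a non-zero section of $L^k$ on $M_{\bar\F_p}$, and let $p>k+\rho$. There is a non-zero section $\sigma$ of $(\Sym^\rho V)^\vee\otimes L^{k+\rho}$ on $M_{\bar\F_p}$ such that
$$
\la\sigma,\bar P_0(a_1,\dots,a_n)\ra=\big(\bar P_0(\theta)\bar\varphi\big)\,b^{\otimes(k+\rho)}
$$
for every homogeneous $\bar P_0$ of degree $\rho$.
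\end{lem}
\proof
Let $L^\times$ be the total space of $L$ without the zero section. Pull $(V,\nabla)$ back to $L^\times$, and let $e$ be the tautological section of $V$ there. By (\ref{KS}) the map $D\mapsto\nabla_De$ is an isomorphism from the tangent bundle of $L^\times$ to $V$. Let $D_v$ be the vector field corresponding to $v$. Then $D_e$ is the Euler field.

Define a function $\Phi_0$ on $L^\times$ by $\bar s=\Phi_0\,e^{\otimes k}$, and sections $\Phi_j$ of $(V^\vee)^{\otimes j}$ by
$$
\Phi_{j+1}(v,v_1,\dots,v_j)=(\nabla_{D_v}\Phi_j)(v_1,\dots,v_j).
$$
Along the fibres $\Phi_j$ is homogeneous of degree $-k-j$, so it is a section of $(V^\vee)^{\otimes j}\otimes L^{k+j}$ on $M$. By Euler's identity $\Phi_\rho(e,\dots,e)=(-1)^\rho(k)_\rho\Phi_0\ne0$. As $p>\rho$, we may identify $\Sym^\rho V$ with the symmetric tensors. Let $\sigma\ne0$ be the restriction of $\Phi_\rho$ to them.

Regard $b$ as a formal section of $L^\times$. By (\ref{basis}) we have $\nabla_{\theta_i}b=a_i$, so $b$ carries $\theta_i$ to $D_{a_i}$. The $a_i$ are horizontal, hence by induction $\Phi_\rho(a_{i_1},\dots,a_{i_\rho})=\theta_{i_1}\cdots\theta_{i_\rho}\bar\varphi$ along $b$.
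\done

\noindent{\it Proof of Theorem \ref{B}.}\ \
Fix $r$. Before choosing $R\to K$, localize $R$ so that Theorem \ref{zero} of the Appendix holds for all $\rho\le r$ with one constant $C_0\ge1$. Given $k$, put $t=\max(t_0,C_0(k+r))$ and choose an ordinary prime $p\in(t,2t]$. We claim that $\ord_0(P(\partial)f)\le(r+n)p$. This is enough, since $p\le2(t_0+C_0(r+1))k$.

By Lemma \ref{spec} a counterexample over $\C$ gives one over $\Omega$. Scale the factors $P_i$, and the section $s=\varphi\,b^{\otimes k}$ with Taylor series $f$, so that they are integral with non-zero reductions. By (iii), $\bar s$ is a non-zero section on $M_{\bar\F_p}$.

Lemma \ref{drop} shows that $\bar P_0(\theta)\bar\varphi$ vanishes at $x$ to order at least $p$. Let $\rho=\deg P_0$ and let $\sigma$ be given by Lemma \ref{global}. The section $h=\bar P_0(a_1,\dots,a_n)$ of $\Sym^\rho V$ is horizontal and $h(x)\ne0$. By Theorem \ref{zero},
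$$
p\le\ord_x\la\sigma,h\ra\le C_0(k+\rho)<p,
$$
which is absurd.
\done

Finally we consider the tori around closed geodesics. Let $n=2$, and let $\la\ ,\ \ra$ now denote the Hermitian form on $\C^3$, a point $z\in B^2$ being identified with $(z,1)$. Suppose that $\g_0\in\G$ has real eigenvalues $1,\lambda,\lambda^{-1}$, $|\lambda|>1$. Let $v\ne0$ be its fixed vector and $\G_v=\{\g\in\G\ |\ \g v=v\}$.

A power of $\g_0$ lies in $\mathbf G(E^+)$, and the projector onto $\C v$ is a polynomial in this power with coefficients in $E$. So the stabilizer of $v$, which is a copy of $SU(1,1)$, is defined over $E^+$. By the theorem of Borel and Harish-Chandra $\G_v$ is a lattice in it. This lattice is cocompact, because $\G$ has no non-trivial unipotent elements. Hence every $\g\ne1$ in $\G_v$ is hyperbolic, with null eigenvectors $X,Y$. For even $k>4$ and $l\in\N$ put
$$
\Theta_{\g,l,k}(z)=\sum_{\g'\in\g^{\Z}\backslash\G}q(\g'z)\,j(\g',z)^{-k},\qquad
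q(z)=\frac{\la z,v\ra^{2l}}{(\la z,X\ra\la z,Y\ra)^{k/2+l}}.
$$
For $k$ divisible by 6 these are the relative Poincar\'e series of \cite{F}.

\begin{cor}\label{hyp}
There is $c'>0$ such that, for every even $k>4$ and every $l$, the series $\Theta_{\g,l,k}$, $1\ne\g\in\G_v$, span a space of dimension at least $c'k-2$.
\end{cor}
\proof
Conjugate $\G$ so that $v$ is a multiple of $e_1$, and let $c'$ be the constant of Theorem \ref{A} for the conjugate group. Write $f\in S_k$ as $\sum_jf_j(z_2)z_1^j$. Then $f_{2l}$ is a cusp form of weight $k+2l$ for $\G_v$ on the disc. Unfold $(f,\Theta_{\g,l,k})$ and integrate over $z_1$. The result is a non-zero multiple of
$$
\int_{\g^{\Z}\backslash B^1}f_{2l}(z_2)\,\overline{(\la z,X\ra\la z,Y\ra)}^{\,-k/2-l}\,(1-|z_2|^2)^{k+2l-2}\,dV .
$$
This is the inner product of $f_{2l}$ with the hyperbolic Poincar\'e series of $\G_v$ attached to $\g$. By Katok's theorem \cite{Kat} these series span the cusp forms of $\G_v$ in every even weight $\ge4$. So the dimension in question is the rank of the map $f\mapsto f_{2l}$. By (\ref{dual}) and Theorem \ref{A}, the functionals $f\mapsto f_{2l}^{(j)}(0)$, $0\le j\le c'k-2$, are independent.
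\done

\appendix
\setcounter{section}{1}
\setcounter{Th}{0}

\bigskip
\noindent{\bf APPENDIX.}

\medskip
Here we adapt the Wronskian argument of Shidlovskii's lemma \cite{Shi} to characteristic $p$. The bundle $V$ can acquire flat subbundles modulo $p$. The point is that their degrees are divisible by $p$, and so are too large to interfere.

\begin{Th}\label{zero}
Let $\rho\in\N$ and $\mathcal E=\Sym^\rho V$. After a non-zero element of $R$ is inverted, there is a constant $C_0$ with the following property. Let $R\to\bar\F_p$ be a homomorphism, $k\ge1$ and $p>C_0k$. Let $\sigma$ be a non-zero section of $\mathcal E^\vee\otimes L^k$ on $M_{\bar\F_p}$, and let $h$ be a horizontal section of $\mathcal E$ on the completion at $x$, with $h(x)\ne0$. Then
$$
\ord_x\la\sigma,h\ra\le C_0k .
$$
\end{Th}
\proof
Let $N$ be the rank of $\mathcal E$. We first choose a suitable curve through $x$. Embed $M_R$ by $L^{k_1}$, and let $\mathcal S$ be the $R$-scheme of $(n-1)$-tuples of hyperplanes through $x$ (for $n=1$, $\mathcal S={\rm Spec}\,R$). An open subset of $\mathcal S$ parametrizes the tuples which cut out a smooth curve $\Sigma\subset M$. These curves are connected, and their genus $g$ and the degree $\delta=\deg L|_\Sigma$ are constant.

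Call such a curve good if $\mathcal E^\vee|_\Sigma$ has no $\nabla$-stable subsheaf of degree 0 and of rank between 1 and $N-1$. Stability under $\nabla$ is a closed condition on the relative Quot scheme, which is proper. So the good curves form an open subset $\mathcal S^\circ$ of $\mathcal S$.

For a general complex curve the map $\pi_1(\Sigma)\to\G$ is onto, by the theorems of Bertini and Lefschetz. The group $\G$ acts irreducibly on $\Sym^\rho\C^{n+1}$ by Borel's density theorem. Hence this curve is good and $\mathcal S^\circ$ is not empty. Since $\mathcal S$ is smooth over $R$, we can localize $R$ so that $\mathcal S^\circ$ meets every fibre.

Now work over $\bar\F_p$. The pairs consisting of a point $x'\ne x$ of $M$ and a tuple of hyperplanes through $x$ and $x'$ form an irreducible variety. The conditions that the tuple is good and that $\sigma(x')\ne0$ define non-empty open subsets of it. So there is a good curve $\Sigma$ with $\sigma|_\Sigma\ne0$. We restrict everything to $\Sigma$; this can only increase the order of $\la\sigma,h\ra$.

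Using a local coordinate and a local generator of $L$, form the covariant derivatives $\sigma,\sigma',\sigma'',\dots$. Over the function field they span a $\nabla$-stable subspace, with basis $\sigma,\dots,\sigma^{(m-1)}$ for some $1\le m\le N$. Let $\mathcal U\subset\mathcal E^\vee$ be the corresponding subbundle. A change of coordinate or generator acts on the derivatives by a triangular matrix. Hence the Wronskian $\sigma\wedge\dots\wedge\sigma^{(m-1)}$ is a non-zero global section of
$$
\det\mathcal U\otimes L^{km}\otimes K_\Sigma^{m(m-1)/2}.
$$
This bounds $\deg\mathcal U$ from below. By (iv), $\mathcal E^\vee$ embeds in a sum of copies of $L^{\rho k_1}$, which bounds it from above. We get
$$
-(kN\delta+N^2g)\le\deg\mathcal U\le N\rho k_1\delta .
$$
Take $C_0=N\delta(1+\rho k_1)+N^2g+N$. Then $|\deg\mathcal U|<p$.

The line bundle $\det\mathcal U$ has a connection. The residue theorem, applied to $\nabla w/w$ for a non-zero rational section $w$, shows that its degree is divisible by $p$. So $\deg\mathcal U=0$. As $\Sigma$ is good, $m=N$, and the Wronskian vanishes at $x$ to order at most $kN\delta+N^2g$.

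Complete $h$ to a basis of $\mathcal E$ over the completed local ring, and write the Wronskian as a determinant in this basis. Since $h$ is horizontal, one row consists of the derivatives of $\la\sigma,h\ra$ of orders $0,\dots,N-1$. Therefore
$$
\ord_x\la\sigma,h\ra\le kN\delta+N^2g+N-1\le C_0k .
$$
\done

\end{document}
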